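# BV Solutions to 1D Isentropic Euler Equations in the Zero Mach Number Limit with Ill-Prepared Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** A slab of liquid lies between two half-lines of gas, and both fluids obey the isentropic Euler equations. The known results on the limit in which the Mach number $\kappa$ of the liquid vanishes require the initial velocity of the liquid to have total variation $O(\kappa)$. We remove this assumption. For any $\gamma<1/4$ and all sufficiently small BV data, we construct global entropy solutions and prove that they converge at rate $\kappa^\gamma$. The limit is the motion of a rigid piston that starts with the mean velocity of the liquid. The proof replaces the uniform BV bound in the gas with a multiscale estimate on the layer where the sound emitted by the liquid is dissipated. For well-prepared data the optimal rate is $\kappa$.

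## 1 Introduction

We study the incompressible limit of isentropic gas dynamics for discontinuous solutions. With the pressure as unknown, the equations at Mach number $\kappa$ read
$$
\kappa^2A_\kappa(p)\,(\partial_tp+u\cdot\nabla p)+\nabla\cdot u=0,\qquad \varrho_\kappa(p)\,(\partial_tu+u\cdot\nabla u)+\nabla p=0 ,
$$
with positive coefficients $A_\kappa$ and $\varrho_\kappa$. Initial data are *well prepared* if $\nabla\cdot u=O(\kappa)$ and $\nabla p=O(1)$. General, or *ill-prepared*, data produce fast acoustic waves of order one, and the limit flow starts from the divergence-free part of the initial velocity. For smooth solutions both cases are classical [18, 20, 21].

For BV solutions, the limit has been studied for a one-dimensional liquid slab surrounded by gas. A liquid with linear dynamics is treated in [11, 16]. Colombo and Guerra [9] treat the fully nonlinear problem and obtain convergence along subsequences. In [10] they show that the limit is unique. These works concern well-prepared data, and we know of no result for this problem without that assumption.

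The obstruction is the following. Suppose that the velocity of the liquid has variation $\delta$, independent of $\kappa$. Its sound waves cross the slab about $1/\kappa$ times per unit time, and at each reflection they send a wave of comparable velocity amplitude into the gas. Thus the gas receives a total variation of order $\delta/\kappa$, and the small BV theory does not apply. Even global existence with a smallness threshold independent of $\kappa$ requires a new argument.

Here we prove global existence and convergence for ill-prepared data, with an algebraic rate. The main step is to show that the emitted oscillations decay as a power of the distance from the liquid, with errors that can be summed over dyadic scales (Proposition 4.7).

Several tools come from earlier work. The front tracking scheme is adapted from [9]. Coordinates in which wave strengths decrease go back to Bakhvalov [2] and DiPerna [13]. The combined use of conservation and of the spreading of rarefactions is due to Glimm and Lax [14], see also [3]. To identify the limit we use relative entropy with weights and shifted shocks, following Leger [19], Golding, Krupa and Vasseur [15], Chen, Krupa and Vasseur [7], and especially Chen, Faile and Krupa [6]. That method is applied to other boundary conditions in [17]. We prove the version that we need.

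Section 2 recalls the model, Section 3 states the results, and Section 4 contains the proofs.

## 2 Two Immiscible Fluids

We use the setting of [9]. In the Lagrangian mass coordinate $z$, the liquid occupies $\mathcal L=\,]0,m[$ and the gas occupies $\mathcal G=\mathbb R\setminus\mathcal L$. The gas has pressure law $P_g(\tau)$, where $\tau$ is the specific volume. The liquid has pressure law $\bar p+\kappa^{-2}(P(\tau)-\bar p)$, where $\bar p=P(\bar\tau)$ is fixed. The pressure $p$ and the velocity $v$ solve
$$
\begin{cases}\partial_t\mathcal T_\kappa(z,p)-\partial_zv=0\\ \partial_tv+\partial_zp=0,\end{cases}
\qquad
\mathcal T_\kappa(z,p)=\begin{cases}P^{-1}\big(\bar p+\kappa^2(p-\bar p)\big)&z\in\mathcal L\\ P_g^{-1}(p)&z\in\mathcal G.\end{cases}
\tag{2.1}
$$
The equations hold on the whole line, so $p$ and $v$ are continuous across the interfaces. We write $u=(p,v)$ and $\tau=\mathcal T_\kappa(z,p)$.

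In the limit the liquid is a rigid piston with velocity $v_l(t)$:
$$
\begin{cases}
\partial_tP_g^{-1}(p)-\partial_zv=0,\quad \partial_tv+\partial_zp=0& z\in\mathcal G\\
m\,\dot v_l=p(t,0-)-p(t,m+)\\
v(t,0-)=v(t,m+)=v_l(t).
\end{cases}
\tag{2.2}
$$
For the well-posedness of such systems see [4, 10].

Velocity variations of order one in the liquid go with pressure variations of order $1/\kappa$, while $\tau$ stays close to $\bar\tau$. As usual for ill-prepared data, we therefore impose no sign condition on the pressure of the liquid.

## 3 Main Result

We assume that both $P$ and $P_g$ satisfy

**(P):** $P\in\mathbf C^\infty(]0,+\infty[;\,]0,+\infty[)$, $P'<0$ and $P''>0$.

This covers all $\gamma$-laws. We fix a pressure $p_o$ in the range of $P_g$.

**Definition 3.1.** A *weak entropy solution* to (2.1) is a map $u\in\mathbf C^0(\mathbb R^+;\mathbf L^1_{\rm loc})$, bounded in BV on bounded time intervals, that satisfies (2.1) in distributions and the energy inequality in each phase.

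For the gas on the half-line $z>0$ with boundary condition $v(t,0+)=b(t)$, we use [8, Theorem 2.2]. If the initial datum $u_0$ and the boundary datum $b$ are close in BV to a constant state, there is an entropy solution $\mathcal P_t(u_0,b)$ with small total variation. These solutions form a process. For piecewise constant data and small times they are obtained by solving the Riemann problems. Moreover,
$$
\|\mathcal P_t(u_0,b)-\mathcal P_t(u_0',b')\|_{\mathbf L^1(0,R)}\le L\big(\|u_0-u_0'\|_{\mathbf L^1(0,R+\hat\lambda t)}+\|b-b'\|_{\mathbf L^1(0,t)}\big),
\tag{3.1}
$$
where $\hat\lambda$ bounds the wave speeds. This local form of the estimate follows from the finite speed of propagation.

**Definition 3.2.** A *solution* to (2.2) with initial datum $(\tilde u,v_o)$ is a pair $(u^*,v_l)$ such that:

1. $v_l$ is Lipschitz continuous, has small total variation, and $v_l(0)=v_o$;
2. $u^*(t)=\mathcal P_t(\tilde u,v_l)$ on each half-line of $\mathcal G$;
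3. $m\dot v_l=p^*(t,0-)-p^*(t,m+)$ for a.e. $t$.

Set $\|f\|_I=\sup_I|f|+\mathrm{TV}(f;I)$. We consider initial data $\tilde u=(\tilde p,\tilde v)$ such that
$$
\mathrm{TV}(\tilde v;\mathbb R)+\|\tilde p-p_o\|_{\mathcal G}+\kappa\,\|\tilde p-p_o\|_{\mathcal L}\le\delta ,
\tag{3.2}
$$
and we put $v_o=\frac1m\int_0^m\tilde v\,dz$. Every small BV perturbation of a constant state with pressure $p_o$ satisfies (3.2) for all $\kappa\le1$. Up to the value of $\delta$, the existence theorem of [9] requires in addition
$$
\mathrm{TV}(\tilde v;\mathcal L)\le\kappa\delta,\qquad\|\tilde p-p_o\|_{\mathcal L}\le\delta .
\tag{3.3}
$$
Its convergence theorem takes $\tilde v$ constant in $\mathcal L$.

**Theorem 3.3.** *Assume* **(P)**. *There is a constant $C$ such that, for every sufficiently small $M>0$, there exist $\delta,\kappa_*>0$ with the following property. For all $\kappa\in\,]0,\kappa_*[$ and all data satisfying (3.2), problem (2.1) has a weak entropy solution $u^\kappa$ defined for all $t\ge0$. For all $t,h\ge0$,*
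$$
\begin{gathered}
\mathrm{TV}(v^\kappa(t);\mathcal L)+\kappa\,\mathrm{TV}(p^\kappa(t);\mathcal L)\le C\delta,\qquad \|\tau^\kappa(t)-\bar\tau\|_{\mathbf L^\infty(\mathcal L)}\le C\kappa,\\
\|u^\kappa(t)-(p_o,v_o)\|_{\mathbf L^\infty(\mathcal G)}\le CM,\qquad
\mathrm{TV}\big(u^\kappa(t);\{h<\mathrm{dist}(z,\mathcal L)<2h+\kappa\}\big)\le C .
\end{gathered}
\tag{3.4}
$$

Let $V^\kappa(t)=\frac1m\int_0^mv^\kappa(t,z)\,dz$ be the mean velocity of the liquid.

**Theorem 3.4.** *Fix $\alpha\in\,]0,1/2[$. The constants $\delta$ and $\kappa_*$ in Theorem 3.3 can be chosen so that the following holds for all data satisfying (3.2). Problem (2.2) with datum $(\tilde u|_{\mathcal G},v_o)$ has a unique solution $(u^*,v_l)$, and:*

1. *For all $T,R>0$ and $t\in[0,T]$,*
$$
\|u^\kappa(t)-u^*(t)\|_{\mathbf L^1(\mathcal G\cap[-R,R])}+|V^\kappa(t)-v_l(t)|\le C_{T,R}\;\kappa^{\alpha/2}.
\tag{3.5}
$$
2. *For a fixed datum, as $\kappa\to0$ we have in $]0,+\infty[\,\times\mathcal L$ that $\tau^\kappa\to\bar\tau$ uniformly, $v^\kappa\to v_l$ weakly$^\star$ in $\mathbf L^\infty$, and*
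$$
p^\kappa\to\Big(1-\frac zm\Big)p^*(t,0-)+\frac zm\,p^*(t,m+)\quad\text{in distributions.}
$$
3. *If (3.3) also holds, then for $t\in[0,T]$*
$$
\|u^\kappa(t)-u^*(t)\|_{\mathbf L^1(\mathcal G)}+\|v^\kappa(t)-v_l(t)\|_{\mathbf L^\infty(\mathcal L)}\le C_T\,\kappa ,
\tag{3.6}
$$
*and the order $\kappa$ cannot be improved.*

The upper bound in (3.6) is implicit in the proof of [10]. The main content of the theorems is the removal of (3.3). We do not claim that the exponent in (3.5) is optimal: a formal computation with sawtooth waves suggests the rate $\kappa|\log\kappa|$, which we do not prove. We also assume more smoothness of the pressure laws than the $\mathbf C^3$ regularity used in [9].

In Eulerian coordinates, the displacements of the interfaces are the time integrals of $v^\kappa(t,0)$ and $v^\kappa(t,m)$. By (3.5) and (4.5) below, they converge to $\int_0^tv_l$ at rate $\kappa^{\alpha/2}$, uniformly on bounded time intervals.

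## 4 Technical Details

Let $c$ be the Lagrangian sound speed of the gas. After a Galilean transformation and a rescaling, $v_o=0$ and $c(p_o)=1$. Set $u_o=(p_o,0)$. We give the estimates in the gas for the right half-line, translated to $z>0$. There, 1-waves are incoming and 2-waves are outgoing. The left half-line is symmetric.

Constants denoted by $C$ depend only on $P,P_g,m,\bar p,p_o$ and $\alpha$. The parameters below are chosen in the order $\Lambda,\theta,M,\delta,\kappa_*,\varepsilon$, with $\kappa\le\delta\le M^4$.

### Lax Curves and Interaction Estimates

Let $\varphi(p)=\int_{p_o}^pc^{-1}dp$. We measure states in the Riemann coordinates
$$
r=\frac{e^{K_0(\varphi+v)}-1}{K_0},\qquad s=\frac{e^{K_0(\varphi-v)}-1}{K_0}.
\tag{4.1}
$$
The size of a 2-wave is the jump $\sigma$ of $r$ in the direction of increasing time. The size of a 1-wave is the jump $\rho$ of $s$ in the same direction. Shocks have positive size, and *strength* means absolute size.

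A 2-wave running into the state $(r,s)$ leaves behind $(r+\sigma,\,s-g(r,s,\sigma))$. A 1-wave leaves behind $(r-g(s,r,\rho),\,s+\rho)$. Here
$$
g(r,s,\sigma)=\mathcal K(r,s,\sigma)\,(\sigma^+)^3,\qquad\mathcal K\text{ smooth},\qquad\mathcal K>0,\quad\partial_2\mathcal K>0
\tag{4.2}
$$
near the origin, provided $K_0$ is large. Indeed, across a 2-shock
$$[v]-[\varphi]=\Big([p]\int c^{-2}dp\Big)^{1/2}-\int c^{-1}dp,$$
which to leading order is a positive multiple of $[p]^3$, because $c'\ne0$. Passing from $\varphi\pm v$ to (4.1) multiplies the leading coefficient by $e^{K_0(\varphi-v)-3K_0(\varphi+v)}$. This makes $\partial_2\mathcal K$ positive for large $K_0$.

**Lemma 4.1.** *The following holds near $u_o$.*

1. *Crossing waves of sizes $\sigma,\rho$ emerge with sizes $\sigma(1-k(\rho^+)^3)$ and $\rho(1-k'(\sigma^+)^3)$, where $0\le k,k'\le C$.*
2. *Two 2-waves $\sigma,\sigma'$ produce a 1-wave $\rho$ and a 2-wave $\sigma''$ with*
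$$|\rho|\le C|\sigma\sigma'|(|\sigma|+|\sigma'|),\qquad 0\le\sigma+\sigma'-\sigma''\le C|\rho|^3 .$$
*If one of them is a shock and $|\sigma|,|\sigma'|\le\omega$, then $f_\omega(\sigma)=|\sigma|-(\sigma^+)^2/(4\omega)$ satisfies*
$$
f_\omega(\sigma'')\le f_\omega(\sigma)+f_\omega(\sigma')-|\sigma\sigma'|/(2\omega).
\tag{4.3}
$$
*The symmetric statement holds for 1-waves.*

*Proof.* For a crossing, let $(r,s)$ be the state between the incoming waves and let $\sigma',\rho'$ be the outgoing sizes. Then
$$\sigma'-\sigma=g(s,r,\rho)-g\big(s-g(r,s,\sigma),\,r+\sigma,\,\rho'\big),$$
and symmetrically for $\rho'-\rho$. These identities first give $|\sigma'-\sigma|+|\rho'-\rho|\le C|\sigma\rho|(\sigma^2+\rho^2)$, so signs are preserved. They then give $|\rho'-\rho|\le C(\sigma^+)^3|\rho|$. Hence $\sigma'-\sigma=-(\rho^+)^3\sigma\,(\partial_2\mathcal K+O(\sigma^2))$, which proves 1.

In case 2, let $u_1,u_2$ be the states ahead of $\sigma,\sigma'$. We have $\sigma''=\sigma+\sigma'-g(\cdot,\cdot,\rho)$ and $\rho=g(u_1,\sigma)+g(u_2,\sigma')-g(u_1,\sigma'')$. With $\sigma''$ replaced by $\sigma+\sigma'$, the last expression vanishes for $\sigma\sigma'=0$, and its mixed derivative is $O(|\sigma|+|\sigma'|)$. This gives the first two bounds.

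For two shocks, (4.3) follows by expanding the square. For opposite signs, the sum of the $f_\omega$ decreases by at least $\min\{|\sigma|,|\sigma'|\}\ge|\sigma\sigma'|/\omega$. □

In the variables $\bar p+\kappa^2(p-\bar p)$, $\kappa v$ and $t/\kappa$, the liquid obeys the $p$-system with law $P$, independently of $\kappa$. We measure liquid waves by the analogue of (4.1) in these scaled variables, centered at $(\bar p,0)$. Lemma 4.1 then applies to them as well.

**Lemma 4.2.** *Let the gas states be within $CM$ of $u_o$ and the scaled liquid states within $C\kappa M$ of $(\bar p,0)$.*

- *A liquid wave $\sigma_l$ hitting an interface produces a liquid wave of strength at most $(1-\kappa/C)|\sigma_l|$ and a gas wave of strength at most $C|\sigma_l|/\kappa$.*
- *A gas wave $\rho$ hitting an interface produces a liquid wave of strength at most $C\kappa^2|\rho|$ and a gas wave of strength at most $C|\rho|$.*

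*Proof.* Let $\Delta p,\Delta v$ be the jumps in time at the interface. In the first case, the Lax curve of the gas gives $\Delta v=k_g\Delta p$ with $k_g=1+O(M)$. The two scaled Riemann invariants of the liquid jump by $\kappa(\kappa k_l\pm k_g)\Delta p$, with $1/C\le k_l\le C$. Up to relative errors $O(\kappa M)$, these jumps are the incoming and the reflected sizes. The first assertion follows for small $M$.

In the second case, the Lax curve of the liquid gives $|\Delta v|\le C\kappa|\Delta p|$, whence $|\Delta p|\le C|\rho|$. In both cases the same relations determine $\Delta p$ by the Implicit Function Theorem, uniformly in $\kappa$. □

### Definition of the Algorithm

Fix $\kappa$, a time horizon $T$ and a small $\varepsilon>0$. Approximate $\tilde u$ in $\mathbf L^1_{\rm loc}$ by data with finitely many jumps that satisfy (3.2), and (3.3) when it is assumed, with $C\delta$ in place of $\delta$. Near each interface, let these data take the trace of $\tilde p$ from the gas and the trace of $\tilde v$ from the liquid.

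All Riemann problems are solved exactly, and new rarefactions are split into fronts of strength at most $\varepsilon$. The speeds are assigned as follows.

- Shocks have their Rankine–Hugoniot speed. Rarefaction fronts have the characteristic speed of the state ahead of them.
- Outgoing rarefaction fronts in the gas move faster than this by $\nu=\sqrt\varepsilon$. This modification is used in Lemma 4.4.
- As in [9], within distance $\varepsilon$ of an interface all fronts of one family in one phase have the same speed, namely that of the reference state. A rarefaction born at an interface is split when it leaves this strip.

Arbitrarily small changes of speed, preserving the Lax inequalities, ensure that only two fronts meet at a time. Two rarefaction fronts of the same family never meet.

In the next subsections, $u$ denotes this approximate solution. We write $o(1)$ for quantities that vanish as $\varepsilon\to0$ with $\kappa$ and $T$ fixed. Define
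$$
\Upsilon=\sum_{\rm outgoing}f_1(\sigma)+K_{in}\sum_{\rm incoming}f_1(\rho)+\frac{K_{\mathcal L}}{\kappa^2}\sum_{\rm liquid}f_1(\sigma_l).
$$

**Lemma 4.3.** *For suitable $K_{\mathcal L}$ and $K_{in}$, the following holds as long as $|u-u_o|\le M$ in the gas. The functional $\Upsilon$ is nonincreasing, interactions do not accumulate, and rarefaction fronts outside the strips have strength at most $\varepsilon$. Moreover,*
$$
\mathrm{TV}(v;\mathcal L)+\kappa\,\mathrm{TV}(p;\mathcal L)\le C\delta,\qquad|\tau-\bar\tau|\le C\kappa\delta\ \text{ in }\mathcal L .
\tag{4.4}
$$
*In a time interval of length $2\kappa$, the total strength that an interface emits into the gas is at most $C\delta$ plus $C$ times the total strength of the gas fronts hitting it.*

*Proof.* By Lemma 4.1, crossings do not increase $\Upsilon$. Interactions within one family decrease it by at least $|\sigma\sigma'|/4$, times the weight of that family, if $M$ is small. By Lemma 4.2, a liquid front hitting an interface decreases $\Upsilon$ by at least $|\sigma_l|/\kappa$ if $K_{\mathcal L}$ is large. A gas front hitting an interface decreases it by at least $|\rho|$ if $K_{in}$ is then chosen large.

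Initially $\Upsilon\le C\delta/\kappa$, so the total strength in the liquid stays below $C\kappa\delta$. Together with the bound on the state at the interfaces, this proves (4.4) and keeps the hypotheses of Lemma 4.2 in force. Existing rarefaction fronts never grow, by Lemma 4.1.

The total strength created by interactions inside the liquid is at most $C\kappa^2\Upsilon(0)\le C\kappa\delta$. Hence, in a time shorter than that needed to cross the slab, the liquid fronts hitting an interface have total strength at most $C\kappa\delta$. Lemma 4.2 gives the last assertion.

No incoming front is created in a strip. So, in a time shorter than that needed to cross a strip, only finitely many fronts hit the interfaces. An interior interaction that creates a rarefaction stronger than $\varepsilon$ lowers $\Upsilon$ by at least $\varepsilon/C$, so this too occurs finitely often.

We conclude as in [1]. Just before a first accumulation time, the number of fronts would be constant. Number them by position, and consider those in one phase that interact infinitely often and tend to a given point. The leftmost is eventually a 1-front and the rightmost is eventually a 2-front. They move apart, a contradiction. □

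The Rankine–Hugoniot errors are $o(1)$ per unit strength outside the strips, and each front spends a time $O(\varepsilon)$ in a strip. Therefore the forms $\tau\,dz+v\,dt$ and $v\,dz-p\,dt$ are closed up to a measure of total mass $o(1)$.

Define $V$ by $V(0)=0$ and $m\dot V=p(t,0)-p(t,m)$, in the original coordinates. Then $V$ is the mean velocity of the liquid, up to $o(1)$. Let $b$ be the velocity at either interface. For every time interval $J$,
$$
|b-V|\le C\delta,\qquad\Big|\int_J(b-V)\,dt\Big|\le C\kappa\delta .
\tag{4.5}
$$
Indeed, at $z=m$ the integral equals the increment of $\frac1m\int_0^mz\,\tau\,dz$ up to $o(1)$, so (4.4) applies. The other interface is analogous.

### Wave Balances in the Gas

Let $W_i(t;I)$ be the total strength of the $i$-fronts in $I$ at time $t$. For a polygonal region $E$ in the gas, define:

- $G_i(E)$, the sum of $|\sigma\sigma'|(|\sigma|+|\sigma'|)$ over the interactions of two $i$-fronts in $E$;
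- $N_i(E)$, the total strength of the $i$-fronts that enter $E$ or are created in $E$ by the other family. The created part is at most $CG_{3-i}(E)$.

By Lemma 4.1, $N_i(E)$ bounds the total strength of the $i$-fronts that leave $E$, or that cross a transversal line within $E$. Summing (4.3) gives
$$
G_i(E)\le C\omega^2N_i(E)\quad\text{if all }i\text{-fronts in }E\text{ have strength at most }\omega .
\tag{4.6}
$$
If fronts enter only through the base of $E$, Glimm's potential also gives $\sum|\sigma\rho|\le CN_1N_2$, where the sum runs over the crossings in $E$.

We argue by continuation. Assume that, up to some time $T^*\le T$ and on both half-lines,
$$
|u-u_o|\le M,\qquad W_1(t;\mathbb R^+)\le M,\qquad W_2(t;[z,2z+\kappa])\le\Lambda\quad\text{for all }z\ge0,
\tag{H}
$$
where $M\Lambda\le1$. All gas speeds are then $\pm1+O(M)$.

A *box* is a set $[t-z/4,t]\times[z,2z]$, cut at time $0$. It lies in the trapezoid with the same top and bottom times, with top $[z,2z]$ and with sides of speeds $\pm2$. In this trapezoid, (H) and (4.6) give $N_1\le CM+CM^2N_2$ and $N_2\le C\Lambda+CM^2N_1$. Hence
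$$
N_1\le CM,\qquad N_2\le C\Lambda,\qquad\sum|\sigma\rho|\le CM\Lambda,\qquad G_2(\text{box})\le C\Lambda\omega^2 ,
\tag{4.7}
$$
where $\omega$ is the largest strength of a 2-front in the box.

**Lemma 4.4.** *Under* (H), *$W_2(t;[z,2z])\le C_0$ for all $z\ge\kappa$, with $C_0$ independent of $\Lambda$.*

*Proof.* For $t\le z/4$ the wave balance gives the bound $C\delta+CM^3$. Otherwise, put $t_1=t-z/4$ and work in the trapezoid above. Call a 2-front at time $t$ *old* if it can be followed back to $t_1$ along 2-fronts of the same sign. The other 2-fronts have total strength at most $CG_1\le CM^3$. The backward paths of distinct old fronts do not meet.

List the old fronts in $[z,2z]$ from left to right. Suppose that a rarefaction $y_1$ is followed immediately by a shock $y_2$ in $n$ places. By the extra speed $\nu$ and the Lax inequalities, each such pair satisfies
$$\dot y_2-\dot y_1\le-\nu/2+C(W_1+W_2)(t';\,]y_1,y_2[).$$
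Integrate over $[t_1,t]$ and sum over these disjoint pairs. Since the gaps remain nonnegative, $n\nu\le C\Lambda$. Thus $n\varepsilon=o(1)$.

The old rarefactions form at most $n+1$ runs with no old shock inside. Let $y_1\le y_2$ be the extreme fronts of a run. Let $m_k(t')$ be minus the sum of the sizes of the 2-fronts strictly between them, where $k$ labels the run. Each extreme front absorbs a total strength at most $C\varepsilon$. So Lemma 4.1 and (4.7) give
$$\sum_k|m_k(t')-m_k(t)|\le CM\Lambda+o(1).$$
By genuine nonlinearity, there is a fixed $k_0>0$ such that
$$\dot y_2-\dot y_1\ge k_0\,m_k(t')-C(MW_2+W_1)(t';\,]y_1,y_2[)-C\varepsilon .$$
Integrate and sum over the runs. The final gaps add up to at most $z$, so $\sum_km_k(t)\le C(1+M\Lambda)$.

This bounds the total strength of the 2-rarefactions in $[z,2z]$. The sum of all the sizes of the 2-fronts there is $O(M)$, because $r=O(M)$. Hence the shocks satisfy the same bound. □

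We now fix $\Lambda=12C_0$ and absorb it into $C$.

**Lemma 4.5.** *Let $E$ be a trapezoid with base $I$ at a fixed time, covered by a bounded number of boxes. Assume that 2-fronts can only exit through its sides. Let $\omega$ be the largest strength of a 2-front in these boxes. Then every 2-front in $E$ satisfies*
$$|\sigma|\le C\big(\operatorname{osc}_Ir+W_1(I)+G_1(E)+\omega^2\big).$$

The point is that 1-shocks entering through the right side do not appear in this bound.

*Proof.* To a 1-front of size $\rho$, with value $s$ ahead of it, associate the map $\Phi(r)=r-g(s,r,\rho)$. For $(t,z)\in E$, list first the 1-fronts that have already exited on the left, in order of exit and with their parameters at exit. Then list, from left to right, those in $E$ to the left of $z$. If $\Phi_1,\dots,\Phi_n$ are the corresponding maps, set
$$\tilde r(t,z)=\Phi_1^{-1}\circ\dots\circ\Phi_n^{-1}\big(r(t,z)\big).$$
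By (4.7), $\sum|\rho|^3\le CM^3$ over the list, so these compositions are uniformly bi-Lipschitz. The function $\tilde r$ does not jump across 1-fronts. Across a 2-front it jumps by at least $|\sigma|/C$. Initially, $\operatorname{osc}\tilde r\le C(\operatorname{osc}_Ir+W_1(I))$.

At an interaction, each new value of $\tilde r$ equals an adjacent value or lies between two such values. The old values change only because the maps change. By Lemma 4.1, this change is at most:

- $C(\rho^+\sigma^+)^3$ at a crossing;
- $C|\rho|^3$ when two 2-fronts create a 1-front $\rho$;
- $C|\rho\rho'|(|\rho|+|\rho'|)$ when two 1-fronts interact.

By (4.7), these changes add up to at most $C(\omega^2+G_1(E))$. □

### The Acoustic Layer

The next lemma uses conservation to pass through the thin layer next to the liquid. The oscillations in that layer enter only through the integral of their square.

**Lemma 4.6.** *Assume* (H) *and $M\le\theta\le1/10$. Let $z\ge\kappa$ and $2z\le t\le T^*$, and set $S=[t-2z,t]\times[\theta z,z]$. Let $\hat u$ be a constant state within $CM$ of $u_o$. Suppose that*
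$$|s-\hat s|\le B\ \text{ on }S,\qquad N_1(S)\le B,\qquad|u-\hat u|\le A(z')\ \text{ on }[t-2z,t]\times\{z'\}\ \text{ for }z'\le\theta z,$$
*with $A$ nonincreasing. Suppose also one of the following:*

*(a) $|V-\hat v|\le B$ on $[t-2z,t]$. In this case set $e_0=\kappa\delta$.*

*(b) The mirrored bounds hold on the other half-line, with the same $\hat u$. In this case set $e_0=M$.*

*Then, with $C$ independent of $\theta$,*
$$
|u(t,z)-\hat u|\le CB+C\left(\frac{e_0}z+\frac1z\int_0^{\theta z}A(z')^2dz'\right)^{1/2}.
\tag{4.8}
$$
*In case (a) with $\hat u=u_o$, the estimate also holds for $t<2z$, with $C\sqrt\delta$ added on the right.*

*Proof.* We may assume $B\le M$. Put $X=r(t,z)-\hat r$.

*A backward characteristic.* Draw a curve $y$ backward from $(t,z)$ down to height $\theta z$. It moves with speed $c(u)$ in the regions where $u$ is constant. When it meets a 2-rarefaction front, it follows that front back to its birth. By the Lax inequalities it never meets a 2-shock.

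Along $y$, the value of $r$ changes at the 1-shocks crossed, and by at most $C$ times the largest strength of each rarefaction front followed. All these fronts, except possibly the last, are born in $S$. So $|r-r(t,z)|\le CB+o(1)$ on $y$, and $\dot y=c(u)+o(1)$.

*Comparison with a straight line.* By convexity, $Q=p-\hat p+\hat c^2(\tau-\hat\tau)\ge0$. Set $w_\pm=v-\hat v\mp\hat c(\tau-\hat\tau)$. The forms
$$\Theta_\pm=w_\pm\,dz-\big(p-\hat p\pm\hat c(v-\hat v)\big)dt=w_\pm(dz\mp\hat c\,dt)-Q\,dt$$
are closed up to $o(1)$.

On $y$, up to errors $O(M|X|+B)+o(1)$, we have $w_+=X$, $\tau-\hat\tau=-X/2$ and $\dot y-\hat c=P_g''(\hat\tau)X/4$. Hence, on $y$,
$$\Theta_+=\Big(\tfrac18P_g''(\hat\tau)X^2+O(MX^2+B|X|+B^2)+o(1)\Big)dt .$$
On the line through $(t,z)$ with speed $\hat c$, instead, $\Theta_+=-Q\,dt\le0$.

The two curves reach height $\theta z$ at the endpoints of a time interval $J$, with $|J|\le C(|X|+B)z+o(1)$. Closedness gives
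$$zX^2\le CzB^2+C\Big|\int_J\Theta_+\Big|+o(1).$$

*Passing through the layer.* Slide $J$ backward along lines of speed $\hat c$ to the interface. The integral changes by at most $C\int_0^{\theta z}A^2+o(1)$.

In case (a), $\Theta_+-\Theta_-=-2\hat c(b-\hat v)dt$ at the interface. By (4.5), its integral is at most $C(\kappa\delta+B|J|)$ in absolute value. Now slide the interval backward along lines of speed $-\hat c$ to height $\theta z$. There $|\Theta_-|\le C(B+A(\theta z)^2)dt$.

In case (b), the integrals of $\Theta_+$ along the two interfaces differ by $O(M)$, by (4.5) and the definition of $V$. On the left half-line, $\Theta_+$ plays the role of $\Theta_-$, and we continue in the same way.

Since $|J|\le C\theta z$, we have $|J|A(\theta z)^2\le C\int_0^{\theta z}A^2$. In both cases, for small $\varepsilon$,
$$zX^2\le CzB(|X|+B)+Ce_0+C\int_0^{\theta z}A^2,$$
which gives (4.8).

Finally, let $t<2z$ and $\hat u=u_o$. If $y$ reaches time $0$ before height $\theta z$, then $|X|\le C(B+\delta)$. Otherwise, extend $u$ by $u_o$ and $V$ by $0$ to negative times. This adds at most $C\delta z$ to the integrals above. □

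Fix $t_0\le T^*$. On $\{0\le t\le t_0\}$, set
$$d=t_0-t,\qquad\xi=d+z,\qquad\ell_j=2^j\kappa,\qquad\mathcal A_j=\{\ell_j\le\xi<2\ell_j\},$$
$$\Gamma=\{d=4z\},\qquad\mathcal U=\{d\le20z\},\qquad\mathcal R_j=\{d\ge\max(\ell_j/2,4z),\ d+3z\le4\ell_j\}.$$
Note that $\xi$ is almost constant along 2-fronts. We introduce three sequences, each summed over the two half-lines.

- $\omega_j$ is the supremum of $(z/\ell_j)^\alpha|\sigma|$ over the 2-fronts in $\mathcal A_j$.
- $\beta_j$ is the total strength of the 1-fronts crossing $\Gamma\cap\mathcal A_j$, plus $G_1(\mathcal U\cap\mathcal A_j)$.
- $a_j=\sup_{\mathcal R_j}(z/\ell_j)^\alpha|u-\hat u_j|$ if $\ell_j\le t_0/32$, and $a_j=0$ otherwise.

The constant state $\hat u_j$ is chosen as follows. Its incoming invariant $\hat s_j$ is the value of $s$ at the point of $\Gamma$ where $d=\ell_j$. If $\ell_j\le1$, its velocity is $V(t_0)$. If $\ell_j>1$, the same state is used on both half-lines, and it is determined by the two incoming invariants.

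All three sequences are bounded by $CM$. For any sequence, write $x_j^*=\sum_{|k-j|\le6}x_k$.

**Proposition 4.7.** *Under* (H), *for all $j\ge0$,*
$$
a_j+\omega_j\le C\big(\beta_j^*+M\omega_j^*+\gamma_j\big),
\tag{4.9}
$$
*where*
$$
\gamma_j=\begin{cases}
M\ell_j+M\min\{1,(\kappa/(M\ell_j))^\alpha\}&\ell_j\le\min\{1,t_0/32\}\\
M\min\{1,(M\ell_j)^{-\alpha}\}&1<\ell_j\le t_0/32\\
M&t_0/32<\ell_j<2t_0\\
\mathrm{TV}\big(u(0);[\ell_j/4,4\ell_j]\big)&\ell_j\ge2t_0 .
\end{cases}
$$

*Proof.* In the third range there is nothing to prove. Assume first that $\ell_j\le t_0/32$. All the sets and boxes used below lie in $\bigcup_{|k-j|\le6}\mathcal A_k$. There, a 2-front at height $z'$ satisfies
$$\sigma^2\le CM\omega_j^*(\ell_j/z')^\alpha .$$

*Incoming waves.* Take a point $(t,z)$ with $\ell_j/2\le d\le4\ell_j$ and $z\le d/4$. Consider
$$E=\{(t',z'):\ \theta z\le z'\le(t_0-t')/4,\quad0\le t-t'\le2z+2z'\}.$$
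This region contains the set $S$ of Lemma 4.6 and the segment joining $(t,z)$ to $\Gamma$ at time $t$. The 1-fronts enter $E$ only through $\Gamma$, at points with $d\le t_0-t'\le3d$. At each dyadic height, $E$ is covered by $C/\theta$ boxes. Summing (4.7) over these heights gives
$$
N_1(E)\le B_j(z):=C_\theta\,(\beta_j^*+M\omega_j^*)\,(\ell_j/z)^\alpha .
\tag{4.10}
$$
The same summation bounds $\sum\sigma^3$ over the 2-shocks crossing that segment, and over those crossing $\Gamma$ between $d=\ell_j/2$ and $d=4\ell_j$. Following the segment and then $\Gamma$, we obtain $|s(t,z)-\hat s_j|\le CB_j(z)$.

*The bound on $a_j$.* If $(t,z)\in\mathcal R_j$, then $[t-2z,t]\times[0,\theta z]\subset\mathcal R_j$. For $z\ge\kappa$, apply Lemma 4.6 with $A(z')=a_j(\ell_j/z')^\alpha$ and $B=C_\theta B_j(z)$. If $\ell_j\le1$, use case (a) and add $CM\ell_j$ to $B$, which is allowed because $|\dot V|\le CM$. If $\ell_j>1$, use case (b). Since $\alpha<1/2$,
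$$\Big(\frac1z\int_0^{\theta z}A^2\Big)^{1/2}\le C\theta^{1/2-\alpha}a_j(\ell_j/z)^\alpha .$$
We also know that $|u-\hat u_j|\le CM$. So the term $\sqrt{e_0/z}$ in (4.8) can be replaced by
$$\min\{M,\sqrt{e_0/z}\}\le M\min\{1,(e_0/(M^2z))^\alpha\}.$$
For $z<\kappa$ we use only the bound $CM$. Multiplying by $(z/\ell_j)^\alpha$ gives
$$a_j\le C_\theta(\beta_j^*+M\omega_j^*)+C\gamma_j+C\theta^{1/2-\alpha}a_j .$$
Fix $\theta$ so that the last term is at most $a_j/2$.

*The bound on $\omega_j$.* The part of $\mathcal A_j$ where $d\ge4z$ lies in $\mathcal R_j$, so the fronts there are controlled by $a_j$.

Take a 2-front at a point of $\mathcal A_j$ with $d\le4z$, and let $\xi$ refer to this point. Draw a thin trapezoid around it, with sides of speeds $1\pm CM$, back to the time when $d=9\xi/10$. This trapezoid lies in $\mathcal U$. Its base $I$ is at height $\xi/10+O(M\xi)$ and lies in $\mathcal R_j$. Thus $\operatorname{osc}_Ir\le Ca_j$, and $W_1(I)$ is bounded by (4.10). Lemma 4.5 gives
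$$|\sigma|\le C(a_j+\beta_j^*+M\omega_j^*).$$

Finally, if $\ell_j\ge2t_0$, all of $\mathcal A_j$ lies in $\{d\le4z\}$. We use the same trapezoids with base at $t=0$. The base lies in $[\ell_j/4,4\ell_j]$, and Lemma 4.5 gives (4.9). □

**Proposition 4.8.** *For suitable $M,\delta,\kappa_*$ and small $\varepsilon$, the approximate solution exists on $[0,T]$ and satisfies* (H). *Moreover, if $\kappa\le\ell_j\le1$ and $h\in[\ell_j/8,\ell_j/4]$, then*
$$
\int_0^T|v(t,h)-V(t)|^2dt\le C_T\,w_j,\qquad w_j=\ell_j^{2\alpha}+(\kappa/\ell_j)^{2\alpha}.
\tag{4.11}
$$

*Proof.* We show that (H) on $[0,T^*]$ implies strictly better bounds. Put $\mu=M^2|\log M|$.

*Summation over the scales.* The 1-fronts enter $\mathcal U\cap\{\xi\ge\ell_{-6}\}$ only at $t=0$. By (4.7), $G_2(\mathcal U\cap\mathcal A_k)\le C(\omega_k^*)^2$. The wave balance and (4.6) therefore give
$$
\sum_{j\ge-6}\beta_j+W_1(t_0;[\kappa,+\infty[)\le C\delta+CM^2+C\sum_{j\ge0}\omega_j^2 .
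\tag{4.12}
$$
Only finitely many $\omega_j$ with $j\ge0$ are nonzero, and $\sum_{j\ge0}\gamma_j\le CM|\log M|$. Sum (4.9), use (4.12) and $\omega_j\le CM$, and absorb the terms $CM\sum\omega_j$. The result is
$$\sum_{j\ge0}\omega_j\le CM|\log M|,\qquad\sum_{j\ge0}\omega_j^2\le C\mu .$$
In particular, $W_1(t_0;[\kappa,+\infty[)\le C\mu$ for every $t_0\le T^*$.

*Near the interface.* Consider the trapezoid $\{t_0-2\kappa\le t\le t_0,\ 0<z\le\kappa+2(t_0-t)\}$, cut at time $0$. By the last assertion of Lemma 4.3, the bounds $N_1\le CM$ and $N_2\le C$ hold there as well. So $G_1+G_2\le CM^2$.

The 1-fronts in $]0,\kappa]$ at time $t_0$ were in $[\kappa,+\infty[$ at time $t_0-2\kappa$, or come from the initial datum, or were created in the trapezoid. The 2-fronts there were emitted or created in the trapezoid, or come from the initial datum. Using Lemma 4.3 again,
$$W_1(t_0;\mathbb R^+)\le C\mu,\qquad W_2(t_0;\,]0,\kappa])\le C\mu .$$
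With Lemma 4.4, this improves the third bound in (H) to $\Lambda/4$.

*The amplitude.* At time $t_0$, the 2-shocks satisfy $\sum\sigma^3\le C\mu$. So $\mathrm{TV}(s)\le C\mu$, and hence $|s|\le C\mu$.

At the right and left interfaces, $p-p_o=s\pm b+O(M^2)$, where $s$ denotes the incoming invariant on each side. By (4.5), $m\dot V=-2V+O(\mu)$, and hence $|V|\le C\mu$. It follows that $|r|\le C\mu$ at the interface, and then on $]0,\kappa]$.

For $z\ge\kappa$, apply Lemma 4.6(a) with $\hat u=u_o$, $A=M$ and a new parameter $\theta$. The wave balance and (4.7) allow $B=C_\theta\mu$. We obtain
$$|u-u_o|\le C_\theta\,\mu+C\sqrt\delta+C\sqrt\theta\,M .$$
Choosing first $\theta$ and then $M$, we make this an arbitrarily small fraction of $M$.

A single interaction increases $\sup|u-u_o|$ at most by a bounded factor and by $C\delta$. It increases $W_1$ by at most $CM^3$ and $W_2$ by at most $CM$. Over a short time, each window in (H) receives only fronts from two such windows. So (H) persists beyond $T^*$, and by Lemma 4.3 it holds on all of $[0,T]$.

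*Proof of (4.11).* Let $I_j=\int_0^T(a_j+\omega_j)^2dt_0$. For $\kappa\le\ell_j\le1$ we have $\int_0^T\gamma_j^2dt_0\le C_Tw_j$.

As $t_0$ varies, $\Gamma\cap\mathcal A_k$ sweeps a strip of width at most $C\ell_k$. Also, a given point belongs to $\mathcal U\cap\mathcal A_k$ only for $t_0$ in a set of measure at most $C\ell_k$. The wave balance above height $\ell_k/21$, together with $\beta_k\le CM$, gives
$$\int_0^T\beta_k^2\,dt_0\le CM\ell_k\Big(\delta+G_2\big([0,T]\times[\ell_k/21,+\infty[\big)\Big).$$

Cover each strip $[0,T]\times[\ell_i,2\ell_i]$ by boxes. A box with top time $t_1$ has $G_2\le C\omega_i^*(t_0)^2$ for every $t_0\in[t_1,t_1+\ell_i]$, and we average over these $t_0$. The boxes within $\ell_i$ of time $T$, and those at heights above $1$, contribute at most $C_T$ in total, by the bound on $\sum\omega_j^2$.

Squaring and integrating (4.9), we obtain
$$I_j\le C_Tw_j+CM\sum_{i\ge j-20,\ \kappa\le\ell_i\le1}\frac{\ell_j}{\ell_i}\,I_i .$$
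Here the neighboring indices outside $\kappa\le\ell_i\le1$ have been estimated by $I_i\le CT$ and included in the first term. Since $2\alpha<1$,
$$\sum_{i\ge j-20}(\ell_j/\ell_i)\,w_i\le Cw_j .$$
Taking the maximum of $I_j/w_j$ over the finitely many indices gives $I_j\le C_Tw_j$ for small $M$, independently of $T$.

Finally, $(t_0-\ell_j,h)\in\mathcal R_j$. So, for $t=t_0-\ell_j$ and $t_0\ge32\ell_j$, we have $|v(t,h)-V(t)|\le C(a_j+\ell_j)$. The remaining times contribute at most $C\ell_j$. □

### Comparison with a Small BV Solution

Let $U=(\tau,v)$ and $\mathcal F(U)=(-v,P_g(\tau))$. We use the entropy
$$\eta=\tfrac12v^2-\int P_g\,d\tau+\tfrac12\tau v,$$
which is strictly convex near $u_o$. Let $q$ be its flux. The term $\tau v/2$ makes the boundary dissipative. Define
$$\eta(U|\Psi)=\eta(U)-\eta(\Psi)-\eta'(\Psi)(U-\Psi),\qquad q(U|\Psi)=q(U)-q(\Psi)-\eta'(\Psi)\big(\mathcal F(U)-\mathcal F(\Psi)\big),$$
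and $H_\lambda(U,\Psi)=q(U|\Psi)-\lambda\,\eta(U|\Psi)$.

Let $\Delta r,\Delta s,\Delta v$ be the differences between $U$ and $\Psi$. Up to errors $O(M)|U-\Psi|^2$,
$$
\eta(U|\Psi)=\tfrac18\Delta r^2+\tfrac38\Delta s^2,\qquad q(U|\Psi)=\tfrac18\Delta r^2-\tfrac38\Delta s^2 .
\tag{4.13}
$$
Since $\Delta r=\Delta s+2\Delta v+O(M)|U-\Psi|$, it follows that
$$
q(U|\Psi)\le C\,\Delta v^2 .
\tag{4.14}
$$

**Lemma 4.9.** *There is $K_1$ such that the following holds for states within $CM$ of $u_o$, with $M$ small. Let $\Psi_-,\Psi_+$ be the left and right states of a 2-shock of size $\sigma$ and speed $\lambda_\Psi$. Let $U_-,U_+$ be those of a 2-shock of speed $\lambda$, or let $U_-=U_+$ and $\lambda=c(U_-)$. Then*
$$e^{K_1\sigma}H_\lambda(U_+,\Psi_+)-H_\lambda(U_-,\Psi_-)\le-\sigma|\lambda-\lambda_\Psi|^2/C .$$
*The same holds for 1-shocks, with the exponential factor on the left state.*

*Proof.* Set $x_\pm=r(U_\pm)-r(\Psi_\pm)$ and $x_0=s(U_-)-s(\Psi_-)$. The shock of $U$ has size $\sigma_U=\sigma+x_--x_+\ge0$. The quantity
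$$D=H_\lambda(U_+,\Psi_+)-H_\lambda(U_-,\Psi_-)$$
extends to a smooth function of $(\Psi_-,\sigma,x)$, where $x=(x_-,x_+,x_0)$. It vanishes to second order at $x=0$. For $\sigma=0$ it is the entropy production $-k\sigma_U^3$ of the shock of $U$, where $k$ is a smooth positive function of $(U_-,\sigma_U)$. Therefore
$$D=-k\sigma_U(x_--x_+)^2+\sigma\,\mathcal Q(x),$$
where $\mathcal Q$ is a quadratic form with smooth coefficients.

We compute $\mathcal Q$ at the base point for $x_0=0$. In this case the four states lie on one rarefaction curve, up to third order. Along that curve,
$$dH_\lambda(U,\Psi)=(c(U)-\lambda)\,(\eta'(U)-\eta'(\Psi))\,dU .$$
So, up to a positive factor and terms of fourth order,
$$H_\lambda(U,\Psi)=\int_{r(\Psi)}^{r(U)}(r-r_m)(r-r(\Psi))\,dr,\qquad r_m=\tfrac12\big(r(U_-)+r(U_+)\big).$$
The cubic part of $D$ is thus a positive multiple of
$$-\tfrac1{12}\big(\sigma_U+\tfrac\sigma2\big)(x_--x_+)^2-\tfrac18\sigma(x_-+x_+)^2 .$$
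Hence $\mathcal Q$ is negative definite on $x_0=0$, and
$$D\le\sigma\big(Cx_0^2-(x_-^2+x_+^2)/C\big).$$

By (4.13), $H_\lambda(U_+,\Psi_+)\le-x_0^2/2+CM|x|^2$. Choosing $K_1$ large and then $M$ small, we get
$$D+(e^{K_1\sigma}-1)H_\lambda(U_+,\Psi_+)\le-\sigma|x|^2/C .$$
Finally, $|\lambda-\lambda_\Psi|\le C|x|$. The proof for 1-shocks is the same, with the roles of $r$ and $s$ exchanged. □

**Lemma 4.10.** *Let $u$ be a BV solution for the gas on $z>0$, with values within $CM$ of $u_o$, that satisfies the entropy inequality for $\eta$. Its total variation need not be small. Let $u^*=\mathcal P(u_0^*,b)$, with data within $C\delta$ of $u_o$ in BV. Then, for $t\le T$,*
$$\|u(t)-u^*(t)\|^2_{\mathbf L^1(0,R)}\le C_{T,R}\Big(\|u(0)-u_0^*\|^2_{\mathbf L^2(0,R+2T)}+\int_0^t|v(t',0+)-b(t')|^2dt'\Big).$$

*Proof.* We build a front tracking function $\psi$ from piecewise constant approximations of $u_0^*$ and $b$, the latter denoted by $b_\varepsilon$. Riemann problems are solved exactly, and rarefaction fronts move with the characteristic speed of the state ahead. Reflected rarefactions are not split again, so all rarefaction fronts have strength at most $C\varepsilon$.

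Inside the trapezoid $z<R+2(T-t)$, each $i$-shock of $\psi$ follows a generalized $i$-characteristic $y$ of $u$. Outside it, shocks have their Rankine–Hugoniot speed. For a.e. $t$, either $u$ is continuous across $y$ and $\dot y$ is the characteristic speed, or $u$ has an $i$-shock there with speed $\dot y$ [12, Section 10.2]. Multiple collisions are avoided by arbitrarily small displacements, which produce arbitrarily small errors below.

Lemma 4.1 does not involve the speeds. So, for suitable weights,
$$\Upsilon_\psi=\sum_{\text{2-fronts}}f_1+K_{in}\sum_{\text{1-fronts}}f_1+K_b\,\mathrm{TV}(b_\varepsilon;\,]t,+\infty[)$$
is nonincreasing and at most $C\delta$. Interactions do not accumulate, by the argument in Lemma 4.3. That argument also covers the boundary, because the rightmost front of a cluster would move away from it.

Let $Z(t,z)$ be the total strength of the 2-shocks of $\psi$ to the left of $z$ and of the 1-shocks of $\psi$ to the right of $z$. At any interaction, reflection or jump of $b_\varepsilon$, $Z$ increases by at most $C|\Delta\Upsilon_\psi|$. For large $K_2$, the weight
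$$a=\exp\big(K_1(Z+K_2\Upsilon_\psi)\big)\in[1,2]$$
therefore does not increase at these times.

Differentiate $\int a\,\eta(u|\psi)\,dz$ over the trapezoid. Each front contributes at most $a_+H_{\dot y}(U_+,\Psi_+)-a_-H_{\dot y}(U_-,\Psi_-)$. For shocks, Lemma 4.9 applies.

Across a rarefaction front, $a$ is continuous, and the entropy inequality allows us to replace $U_+$ by $U_-$. Along the rarefaction curve of family $i$,
$$dH_\lambda(U,\Psi)=-\eta''(\Psi)\,d\Psi\cdot\big[(0,Q)+(\lambda_i(\Psi)-\lambda)(U-\Psi)\big].$$
Here $Q\ge0$ is the convexity remainder of Lemma 4.6, with $\hat u=\Psi$. From left to right, $\eta''d\Psi\cdot(0,1)=dv+\frac12d\tau>0$. So a rarefaction front contributes at most $C\varepsilon|\sigma|$.

The right side of the trapezoid contributes a nonpositive term, by (4.13). The boundary $z=0$ is controlled by (4.14). Let $\mathcal E$ be the bracket in the statement. We obtain
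$$\|u(t)-\psi(t)\|_{\mathbf L^2(0,R)}^2+\int_0^t\sum_{\rm shocks}\sigma\,|\dot y-\lambda_\Psi|^2dt'\le C\mathcal E+o(1).$$

The function $\psi$ has small total variation. So (3.1) and the error formula for Lipschitz processes [5, Theorem 2.9] give
$$\|\psi(t)-u^*(t)\|_{\mathbf L^1(0,R)}\le C\int_0^t\sum_{\rm shocks}\sigma\,|\dot y-\lambda_\Psi|\,dt'+o(1)\le C\sqrt{T\mathcal E}+o(1).$$
Combine the two estimates and let $\varepsilon\to0$. □

**Proof of Theorem 3.3.** Fix $\kappa$. By Lemma 4.3 and Proposition 4.8, the approximate solutions exist on any interval $[0,T]$ once $\varepsilon$ is small. Their total variation and their $\mathbf L^1$ Lipschitz constant in time are bounded independently of $\varepsilon$ and $T$.

Helly's Theorem and a diagonal argument give a limit $u^\kappa$ defined for all $t\ge0$. The conservation errors vanish as $\varepsilon\to0$, and so do the strengths of the rarefaction fronts outside the strips. Hence $u^\kappa$ solves (2.1) on the whole line. It satisfies the energy inequality in each phase, and the inequality for $\eta$ in the gas, see [5, Section 7.4].

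The bounds (3.4) follow from (4.4) and (H). The estimates (4.5), and (4.11) for a.e. $h$, also pass to the limit. □

**Proof of Theorem 3.4.** Let $\chi$ be a smooth function equal to $1$ on $\mathcal L$ and supported in $[-1,m+1]$. For any solution of (2.2) with the stated datum, conservation of momentum gives
$$
m(V^\kappa-v_l)(t)=-\int_{\mathcal G}\chi\,(v^\kappa-v^*)(t)\,dz+\int_0^t\!\int_{\mathcal G}\chi'\,(p^\kappa-p^*)\,dz\,dt' .
\tag{4.15}
$$

*Well-prepared data and the limit problem.* Under (3.3), $\Upsilon(0)\le C\delta$. So the total variation in the gas is at most $C\delta$. By Lemma 4.2, the same holds for the total variation in time of the interface velocities $b_\pm$. Moreover, $\mathrm{TV}(v^\kappa(t);\mathcal L)\le C\kappa\delta$, whence $|b_\pm-V^\kappa|\le C\kappa\delta$. The error formula, applied to the approximate solutions, shows that $u^\kappa=\mathcal P(\tilde u,b_\pm)$ on the two half-lines.

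Apply this to the datum equal to $\tilde u$ in $\mathcal G$ and to $u_o$ in $\mathcal L$, reducing $\delta$ by a constant factor if necessary. The functions $V^\kappa$ are uniformly Lipschitz. Along a subsequence, $V^\kappa$ and $b_\pm$ converge locally uniformly to some $v_l$ with $\mathrm{TV}(v_l)\le C\delta$. By (3.1), $u^\kappa\to\mathcal P(\tilde u,v_l)$ in the gas. The momentum balance passes to the limit and gives the equation for $v_l$. So (2.2) has a solution.

Uniqueness follows from (3.1), the analogue of (4.15) for two solutions, and Gronwall's Lemma.

For any datum satisfying (3.3), estimate (3.1) gives
$$\|u^\kappa(t)-u^*(t)\|_{\mathbf L^1(\mathcal G)}\le C\kappa t+C\int_0^t|V^\kappa-v_l|\,dt' .$$
With (4.15) and Gronwall's Lemma, this proves (3.6).

To see that (3.6) is optimal, take $\tilde v=0$, with $\tilde p=p_o+\delta/4$ on $]0,m/2[$ and $\tilde p=p_o$ elsewhere. The limit solution is at rest. The Riemann problem at $m/2$ produces a middle state with $|v^\kappa|\ge\kappa\delta/C$.

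*General data.* Choose $j$ with $\sqrt\kappa\le\ell_j<2\sqrt\kappa$, and $h\in[\ell_j/8,\ell_j/4]$ for which (4.11) holds. Then $w_j\le C\kappa^\alpha$.

On each half-line, apply Lemma 4.10 to $u^\kappa(t,\cdot+h)$ and $u^*$. The squared initial error is $O(h)$. Translating $u^*$ by $h$, and omitting the layer $]0,h[$, also cost $O(h)$ in $\mathbf L^1$. Let $E(t)=\|u^\kappa(t)-u^*(t)\|_{\mathbf L^1(\mathcal G\cap[-R,R])}$, where we may assume $R\ge m+1$. By (4.11),
$$E(t)^2\le C_{T,R}\Big(\kappa^\alpha+\int_0^t|V^\kappa-v_l|^2dt'\Big).$$
By (4.15), $|V^\kappa-v_l|(t)\le CE(t)+C\int_0^tE\,dt'$. Gronwall's Lemma gives (3.5).

*Convergence in the liquid.* By (3.4), $\tau^\kappa\to\bar\tau$ uniformly in $\mathcal L$. So $\partial_zv^\kappa=\partial_t\tau^\kappa\to0$ in distributions there. Since $v^\kappa$ is bounded and its mean tends to $v_l$, we get $v^\kappa\to v_l$ weakly$^\star$.

Extend $v^*$ by $v_l$ in $\mathcal L$. Then $\partial_zp^\kappa=-\partial_tv^\kappa\to-\partial_tv^*$ in distributions on $]0,+\infty[\,\times\mathbb R$, while $p^\kappa\to p^*$ in the gas. Hence $p^\kappa$ converges in distributions on the whole line. In $\mathcal L$ the limit is $p^*(t,0-)-z\dot v_l(t)$, which by (2.2) is the stated linear interpolation. □

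## References

[1] D. Amadori, G. Guerra. Global BV solutions and relaxation limit for a system of conservation laws. *Proc. Roy. Soc. Edinburgh Sect. A* 131 (2001).

[2] N. S. Bakhvalov. The existence in the large of a regular solution of a quasilinear hyperbolic system. *USSR Comput. Math. Math. Phys.* 10 (1970).

[3] S. Bianchini, R. M. Colombo, F. Monti. $2\times2$ systems of conservation laws with $\mathbf L^\infty$ data. *J. Differential Equations* 249 (2010).

[4] R. Borsche, R. M. Colombo, M. Garavello. Mixed systems: ODEs – balance laws. *J. Differential Equations* 252 (2012).

[5] A. Bressan. *Hyperbolic Systems of Conservation Laws*. Oxford University Press, 2000.

[6] G. Chen, C. Faile, S. G. Krupa. Solutions to conservation laws are Hölder-stable in $L^2$ in the weak-BV setting. arXiv:2507.23645.

[7] G. Chen, S. G. Krupa, A. F. Vasseur. Uniqueness and weak-BV stability for $2\times2$ conservation laws. *Arch. Ration. Mech. Anal.* 246 (2022).

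[8] R. M. Colombo, G. Guerra. On general balance laws with boundary. *J. Differential Equations* 248 (2010). arXiv:0810.5246.

[9] R. M. Colombo, G. Guerra. BV solutions to 1D isentropic Euler equations in the zero Mach number limit. *J. Hyperbolic Differ. Equ.* 13 (2016). arXiv:1509.01717.

[10] R. M. Colombo, G. Guerra. Uniqueness of the 1D compressible to incompressible limit. *NoDEA* 24 (2017). arXiv:1612.03329.

[11] R. M. Colombo, G. Guerra, V. Schleper. The compressible to incompressible limit of 1D Euler equations: the non smooth case. *Arch. Ration. Mech. Anal.* 219 (2016).

[12] C. M. Dafermos. *Hyperbolic Conservation Laws in Continuum Physics*, 4th edition. Springer, 2016.

[13] R. J. DiPerna. Existence in the large for quasilinear hyperbolic conservation laws. *Arch. Rational Mech. Anal.* 52 (1973).

[14] J. Glimm, P. D. Lax. Decay of solutions of systems of nonlinear hyperbolic conservation laws. *Mem. Amer. Math. Soc.* 101 (1970).

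[15] W. Golding, S. G. Krupa, A. F. Vasseur. Sharp $a$-contraction estimates for small extremal shocks. arXiv:2012.09261.

[16] G. Guerra, V. Schleper. A coupling between a 1D compressible-incompressible limit and the 1D $p$-system in the non smooth case. *Bull. Braz. Math. Soc.* 47 (2016).

[17] M.-J. Kang, J. Meng, H. Oh, A. F. Vasseur. Weak-BV stability of inflow and outflow problems for the isentropic Euler system. arXiv:2610.03236.

[18] S. Klainerman, A. Majda. Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible limit of compressible fluids. *Comm. Pure Appl. Math.* 34 (1981).

[19] N. Leger. $L^2$ stability estimates for shock solutions of scalar conservation laws using the relative entropy method. *Arch. Ration. Mech. Anal.* 199 (2011).

[20] G. Métivier, S. Schochet. The incompressible limit of the non-isentropic Euler equations. *Arch. Ration. Mech. Anal.* 158 (2001).

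[21] S. Schochet. Fast singular limits of hyperbolic PDEs. *J. Differential Equations* 114 (1994).
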